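# Universal optimality on spheres by reordering interpolation nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cohn–Kumar theorem that sharp configurations and the 600-cell are universally optimal, including the cases of equality. The main device is that the nodes in Newton's interpolation formula may be taken in any order. For sharp configurations, a sorting argument replaces the theory of orthogonal polynomials for signed measures. For the 600-cell, a non-monotone order reduces the proof to comparing columns in one table of integers, which can be checked by hand.

## 1. Introduction

A smooth function $f:(0,4]\to\mathbb R$ is *completely monotonic* if $(-1)^kf^{(k)}\ge0$ for all $k\geq0$. It is *strictly* completely monotonic if these inequalities are strict on $(0,4)$.

A finite set $C\subset S^{n-1}$ is a *$\tau$-design* if every polynomial of degree at most $\tau$ has the same average over $C$ as over the sphere. It is *sharp* if $m$ inner products occur between its distinct points and it is a $(2m-1)$-design. An *$(n,N,s)$ code* is a set of $N$ points of $S^{n-1}$ with pairwise inner products at most $s$.

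**Theorem** (Cohn–Kumar [CK, Theorem 1.2]). *Let $C\subset S^{n-1}$ be a sharp configuration or the vertex set of a regular 600-cell. Let $X\subset S^{n-1}$ satisfy $|X|=|C|$, and let $f$ be completely monotonic.*

1. *We have*
$$\sum_{x,y\in X,\ x\ne y}f(|x-y|^2)\ \ge\sum_{x,y\in C,\ x\ne y}f(|x-y|^2).$$
2. *If $f$ is strictly completely monotonic and equality holds, then the same distances occur in $X$ and $C$, and $X$ is sharp or a 600-cell, whichever $C$ is.*
3. *In that case $X$ is isometric to $C$ whenever $C$ is listed in [CK, Table 1] other than on its last line. These configurations are the regular polygons, regular simplices, cross polytopes, the icosahedron, the 600-cell, and the eleven codes listed in Section 5.*

The cases $n=1$ and $|C|\le 1$ are trivial, and we exclude them.

### Previous proofs

The method of linear programming bounds with Hermite interpolation is due to Yudin [Y], building on the corresponding bounds for codes (see [DGS]). Cohn and Woo [CW] streamlined the proof in [CK] by using Newton's formula to reduce to finitely many polynomial potentials. Two difficulties remain after that reduction.

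**Sharp configurations.** If $t_1<\dots<t_m$ are the inner products, one must show that each product $(t-t_1)\cdots(t-t_j)$ is positive definite. In [CK, §§3, 6], the $t_i$ are identified as the zeros of a quasi-orthogonal Jacobi polynomial. An induction through the orthogonal polynomials of a chain of signed measures follows, and it requires existence, interlacing and quadrature lemmas. A closely related positivity theorem for symmetric nonnegative matrices is due to Micchelli and Willoughby [MW].

**The 600-cell.** The proof in [CK, §7] uses computer algebra over $\mathbb Q(\sqrt5)$. Cohn and Woo [CW, Appendix C] sketch a substantially simpler proof, which in their words still "relies on a fair amount of computation." Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova [B1, §5] give another proof, by interpolation in subspaces of the polynomials of degree at most 17.

### What is new

- **A direct proof of positive definiteness** (Lemma 2). It uses one sign observation and one algebraic identity. It needs no auxiliary family of orthogonal polynomials, signed measures, interlacing or Christoffel–Darboux formula.
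- **A computer-free treatment of the 600-cell** (Section 4). With our order of the nodes, twelve of the fifteen Newton products are handled by inspection of their factors. The other three are handled by two explicit integer polynomials. No interpolation system is solved, and the whole calculation is printed below.

Section 2 is the known reduction, proved here in full. We arrange it so that the equality case needs no strict positivity of Gegenbauer coefficients.

The proof of parts 1 and 2 quotes only textbook facts about spherical harmonics, divided differences and root systems. Part 3 follows from part 2 and the published uniqueness theorems for individual codes and graphs, as it does in [CK].

Several ideas are borrowed. The use of harmonics of degree above 12 for the 600-cell goes back to Andreev [A] and Elkies (see [CK, §7]). Correcting the Newton products one at a time follows [CW, B1]. The sign observation is in the spirit of Karlin and Novikoff [KN]. The freedom to choose a Newton ordering is also used, for a different problem, in [BCDG].

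## 2. Reduction to Newton products

### Gegenbauer polynomials

Let $\sigma$ be normalized surface measure on $S^{n-1}$. For a polynomial $p$, put
$$I(p)=\int p(\langle x,y\rangle)\,d\sigma(y),$$
which does not depend on the unit vector $x$.

Let $(Y_{k\alpha})_\alpha$ be a real orthonormal basis of the spherical harmonics of degree $k$. The addition formula [AAR, Chapter 9] states that
$$\sum_\alpha Y_{k\alpha}(x)Y_{k\alpha}(y)=G_k(\langle x,y\rangle),$$
where $G_k$ is a polynomial of degree $k$ with positive leading coefficient. Moreover $G_0=1$, $G_k(1)>0$, and $I(pG_k)=0$ whenever $\deg p<k$.

A polynomial $p$ is *positive definite* if it is a nonnegative combination of the $G_k$, or equivalently if $I(pG_k)\ge0$ for all $k$. Products of positive definite polynomials are positive definite, because
$$I(G_iG_jG_k)=\sum_{\alpha,\beta,\gamma}\Big(\int Y_{i\alpha}Y_{j\beta}Y_{k\gamma}\,d\sigma\Big)^2\ge0 .$$

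For a finite set $X$, put
$$S_k(X)=\sum_{x,y\in X}G_k(\langle x,y\rangle)=\sum_\alpha\Big(\sum_{x\in X}Y_{k\alpha}(x)\Big)^2\ge0 .$$
Then $X$ is a $\tau$-design exactly when $S_1(X)=\dots=S_\tau(X)=0$.

### Two sources of inequalities

Fix $C$ and $X$ as in the theorem. Let $T=\{t_1<\dots<t_m\}$ be the set of inner products between distinct points of $C$. For a function $g$ on $[-1,1)$, put
$$\Delta(g)=\sum_{x,y\in X,\ x\ne y}g(\langle x,y\rangle)-\sum_{x,y\in C,\ x\ne y}g(\langle x,y\rangle).$$
The function $a(t)=f(2-2t)$ has all derivatives nonnegative on $[-1,1)$, and part 1 says that $\Delta(a)\ge0$.

Since $|X|=|C|$, we have $\Delta(1)=0$ and $\Delta(G_k)=S_k(X)-S_k(C)$. We will use the following two facts.

**(P)** If $p$ is a nonnegative combination of $1$ and of those $G_k$ with $S_k(C)=0$, then $\Delta(p)\ge0$.

**(V)** If $r\ge0$ on $[-1,1)$ and $r$ vanishes on $T$, then $\Delta(r)\ge0$.

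### Newton's formula

The *Newton products* of a list $z_1,\dots,z_d$ are
$$P_0=1,\qquad P_j(t)=(t-z_1)\cdots(t-z_j)\quad(1\le j\le d).$$

**Lemma 1.** *Let $z_1,\dots,z_d$ list each element of $T$ twice, except that $-1$, if it belongs to $T$, may be listed once. The order is arbitrary, subject to $z_1\ne z_2$ if $m\ge2$. Suppose that $\Delta(P_j)\ge0$ for all $j<d$. Then $\Delta(a)\ge0$.*

*If $f$ is strictly completely monotonic and $\Delta(a)=0$, then $X$ and $C$ have the same inner products with the same multiplicities.*

*Proof.* Newton's formula with remainder (see [dB]) is
$$a(t)=\sum_{j=0}^{d-1}c_jP_j(t)+r(t),$$
where
$$c_j=a[z_1,\dots,z_{j+1}],\qquad r(t)=a[z_1,\dots,z_d,t]\,P_d(t).$$
A divided difference on $j+1$ nodes equals $a^{(j)}(\xi)/j!$ for some $\xi$ in the convex hull of the nodes. The point $\xi$ can be taken in the interior unless all the nodes coincide.

Thus $c_j\ge0$. Also $P_d\ge0$ on $[-1,1)$, so $r$ satisfies (V). Hence every term in
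$$\Delta(a)=\sum_{j=1}^{d-1}c_j\Delta(P_j)+\Delta(r)$$
is nonnegative.

In the strict case, $r>0$ outside $T$ and $c_j>0$ for $1\le j<m$. So $\Delta(a)=0$ forces all inner products between distinct points of $X$ to lie in $T$. It also forces $\Delta(P_j)=0$ for $j<m$, so $\Delta$ vanishes on all polynomials of degree less than $m$. Applying this to the Lagrange basis polynomials for $T$ shows that the multiplicities agree. ∎

When the multiplicities agree, $S_k(X)=S_k(C)$ for every $k$. So in the equality case $X$ is a design of the same strength as $C$.

## 3. Sharp configurations

**Lemma 2.** *If $C$ is sharp, then the Newton products $P_0,\dots,P_m$ of the increasing list $t_1,\dots,t_m$ are positive definite.*

*Proof.* We must show that $I(P_jG_k)\ge0$. For $k\ge m$ this integral vanishes unless $j=k=m$, and then it is positive because $G_m$ has positive leading coefficient.

So fix $k<m$. Call an ordering of $T$ *good* if its Newton products $Q_0,\dots,Q_m$ all satisfy $I(Q_jG_k)\ge0$.

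*Step 1: some ordering is good.* Put $t_{m+1}=1$. Let $Z$ consist of those $t_i\in T$ for which $G_k$ has an odd number of zeros in $[t_i,t_{i+1})$, counted with multiplicity. Then $|Z|\le k$, and
$$G_k(t)\prod_{z\in Z}(t-z)\ge0\qquad\text{for all }t\in T\cup\{1\}.\tag{1}$$
Indeed, suppose the left side is nonzero at such a point $t$. The number of zeros of $G_k$ in $(t,1)$ has the same parity as the number of elements of $Z$ above $t$. Since $G_k(1)>0$, the two factors have the same sign.

List the elements of $Z$ first, and then the rest of $T$ in increasing order. If $j<|Z|$, then $\deg Q_j<k$, so $I(Q_jG_k)=0$.

If $j\ge|Z|$, then $Q_jG_k$ is the left side of (1) multiplied by $\prod_w(t-w)$, where $w$ runs over the $j-|Z|$ smallest elements of $T\setminus Z$. Each $t\in T\cup\{1\}$ is either a zero of $Q_j$ or larger than all these $w$. Hence $Q_jG_k\ge0$ on $T\cup\{1\}$. Its degree is at most $2m-1$, so for any $x\in C$ the design property gives
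$$I(Q_jG_k)=\frac1{|C|}\sum_{y\in C}(Q_jG_k)(\langle x,y\rangle)\ge0 .$$

*Step 2: sorting preserves goodness.* Suppose $w_1,\dots,w_m$ is a good ordering with $w_j>w_{j+1}$. Swapping these two entries changes only the $j$-th Newton product, which becomes
$$(t-w_{j+1})\,Q_{j-1}=Q_j+(w_j-w_{j+1})\,Q_{j-1}.$$
So the new ordering is good. Finitely many such swaps lead to the increasing order, which is therefore good. ∎

**Proof of parts 1 and 2 for sharp $C$.** Use the list $t_1,\dots,t_m,t_1,\dots,t_m$. Its Newton products are $P_j$ and $P_mP_j$ for $0\le j\le m$, and these are positive definite by Lemma 2. Those of degree at most $2m-1$ satisfy (P), since $C$ is a $(2m-1)$-design. Lemma 1 now gives part 1.

In the equality case, $X$ has the same $m$ inner products as $C$ and is a $(2m-1)$-design. So $X$ is sharp. ∎

## 4. The 600-cell

Now let $C\subset S^3$ be the 600-cell. We use the variable $u=2t=2\cos\theta$, which changes Newton products only by positive factors. On $S^3$ we have $G_k=(k+1)U_k$, where
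$$U_k=\frac{\sin(k+1)\theta}{\sin\theta},\qquad U_0=1,\quad U_1=u,\quad U_2=u^2-1,$$
and
$$U_iU_j=U_{i+j}+U_{i+j-2}+\dots+U_{|i-j|}.\tag{2}$$

Seen from any vertex, the 120 vertices lie at the following angles. The angles $0$ and $\pi$ occur once each. For $p\in\{2,3,5\}$, each angle $j\pi/p$ with $0<j<p$ occurs $60/p$ times. Thus the values of $u$ between distinct vertices are
$$-2,\quad 0,\quad \pm1,\quad \pm\varphi,\quad \pm\psi,\qquad\text{where }\varphi=\tfrac{\sqrt5+1}2,\ \ \psi=\tfrac{\sqrt5-1}2 .$$

### Vanishing harmonics

We first verify the known fact that
$$S_k(C)=0\qquad\text{for }1\le k\le19,\ k\ne12.\tag{3}$$
For odd $k$ this holds because $C=-C$. For $k=2l$ we have $U_{2l}=\sum_{|r|\le l}e^{2ir\theta}$. The sum of this over $\theta=j\pi/p$ with $0<j<p$ is $p(1+2\lfloor l/p\rfloor)-(2l+1)$. The sum over all 120 angles is therefore
$$120\big(1+\lfloor l/2\rfloor+\lfloor l/3\rfloor+\lfloor l/5\rfloor-l\big),$$
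which vanishes for $l=1,2,3,4,5,7,8,9$.

### The order of the nodes

We apply Lemma 1 to the fifteen nodes
$$-2;\qquad 0,-1,1,-\varphi,\psi;\qquad 0,-1,1,-\varphi,\psi;\qquad -\psi,\varphi;\qquad -\psi,\varphi .$$
Note that $(u+\varphi)(u-\psi)=u^2+u-1$ and $(u+\psi)(u-\varphi)=u^2-u-1$.

Each of $P_0,\dots,P_{11}$ is a product of factors from the list
$$u+2,\quad u,\quad u+1,\quad u+\varphi,\quad u^2-1=U_2,\quad u^2+u-1=U_2+U_1 .$$
These factors are visibly positive definite. By (3) and (P), $\Delta(P_j)\ge0$ for $j\le11$.

Define the integer polynomials
$$W=u(u^2-1)(u^2+u-1),\qquad A=(u+2)W^2,$$
$$B=(u^2-u-1)A,\qquad M=(u^2-u-1)B .$$
Then
$$P_{11}=A,\quad P_{12}=uA+\psi A,\quad P_{13}=B,\quad P_{14}=uB+\psi B,\quad P_{15}=M .$$
Since $\psi>0$, it remains only to prove
$$\Delta(uA)\ge0,\qquad \Delta(B)\ge0,\qquad \Delta(uB)\ge0.\tag{4}$$

### Removing the twelfth harmonic

Put $L=(u+2)M$. For $c=4$ and $c=6$, put
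$$R_c=(c-2\cos3\theta)\,L=(c+3u-u^3)\,L .$$
Both polynomials are nonnegative on $[-2,2]$ and vanish at all the nodes. So $\Delta(R_c)\ge0$ by (V).

The table lists the coefficients $p_k$ in the expansion $p=\sum_kp_kU_k$ of each of our polynomials. Blank entries are zero.

| $k$ | $W^2$ | $A$ | $uA$ | $B$ | $uB$ | $M$ | $L$ | $R_4$ | $R_6$ |
|--:|--:|--:|--:|--:|--:|--:|--:|--:|--:|
| 0 | 15 | 56 | 101 | 27 | 51 | 20 | 76 | 212 | 364 |
| 1 | 26 | 101 | 184 | 51 | 98 | 36 | 144 | 397 | 685 |
| 2 | 34 | 128 | 235 | 71 | 134 | 52 | 199 | 540 | 938 |
| 3 | 34 | 134 | 250 | 83 | 159 | 59 | 236 | 626 | 1098 |
| 4 | 32 | 122 | 232 | 88 | 167 | 66 | 255 | 660 | 1170 |
| 5 | 24 | 98 | 192 | 84 | 162 | 64 | 256 | 643 | 1155 |
| 6 | 18 | 70 | 142 | 74 | 143 | 62 | 242 | 588 | 1072 |
| 7 | 10 | 44 | 94 | 59 | 117 | 54 | 216 | 503 | 935 |
| 8 | 6 | 24 | 55 | 43 | 87 | 46 | 182 | 400 | 764 |
| 9 | 2 | 11 | 28 | 28 | 59 | 36 | 144 | 290 | 578 |
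| 10 | 1 | 4 | 12 | 16 | 36 | 26 | 106 | 184 | 396 |
| 11 | | 1 | 4 | 8 | 19 | 18 | 72 | 95 | 239 |
| **12** | | | **1** | **3** | **9** | 10 | 44 | **28** | **116** |
| 13 | | | | 1 | 3 | 6 | 24 | −11 | 37 |
| 14 | | | | | 1 | 2 | 11 | −28 | −6 |
| 15 | | | | | | 1 | 4 | −28 | −20 |
| 16 | | | | | | | 1 | −20 | −18 |
| 17 | | | | | | | | −11 | −11 |
| 18 | | | | | | | | −4 | −4 |
| 19 | | | | | | | | −1 | −1 |

The column $W^2$ comes from (2) and
$$W=U_1U_2(U_2+U_1)=U_5+U_4+2U_3+2U_2+2U_1+U_0 .$$
Each later column follows from the columns to its left by the rules
$$(up)_k=p_{k-1}+p_{k+1},\qquad (2\cos3\theta\cdot p)_k=p_{k-3}+p_{k+3},$$
where $p_{-1}=0$, $p_{-2}=-p_0$ and $p_{-3}=-p_1$. For example, $B=u(uA)-uA-A$ gives $B_{10}=28+4-12-4=16$, and $(R_6)_{12}=6\cdot44-144-4=116$.

Comparing columns shows that, for every $k$,
$$(R_4)_k\le28\,(uA)_k,\qquad (R_6)_k\le\tfrac{116}3\,B_k,\qquad (R_6)_k\le\tfrac{116}9\,(uB)_k,$$
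with equality in all three at $k=12$. The only close comparisons are $37<\frac{116}{3}$ and $\frac{239}{19}<\frac{116}9$.

Consequently
$$uA-\tfrac1{28}R_4,\qquad B-\tfrac3{116}R_6,\qquad uB-\tfrac9{116}R_6$$
are nonnegative combinations of the $U_k$ with $k\le19$ and $k\ne12$. By (3) and (P), $\Delta$ is nonnegative on each of them. Since $\Delta(R_c)\ge0$, this proves (4). Lemma 1 now gives part 1 for the 600-cell. ∎

### The equality case

In the equality case, Lemma 1 shows that $X$ has the same distances as $C$. By (3), it is also an 11-design. One could now quote the known uniqueness of the 600-cell as a code, as [CK] does, but a direct argument is short.

Let $\alpha\mapsto\alpha'$ denote Galois conjugation in $\mathbb Z[\varphi]$, and put
$$\Omega=\{0,\pm1,\pm2,\pm\varphi,\pm\psi\}=\{\alpha\in\mathbb Z[\varphi]:|\alpha|\le2,\ |\alpha'|\le2\}.$$
To see the second equality, write $\alpha=p+q\varphi$ and note that $|q|\sqrt5=|\alpha-\alpha'|\le4$ forces $|q|\le1$.

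The matrix $\Gamma=(2\langle x,y\rangle)_{x,y\in X}$ has entries in $\Omega$. Since $X$ is a 2-design, $\sum_{x\in X}xx^{\mathsf T}$ is 30 times the identity, so $\Gamma^2=60\,\Gamma$. The conjugate matrix $\Gamma'$ is symmetric and satisfies the same equation, so it is positive semidefinite. Hence there are unit vectors $x^*$, for $x\in X$, with $2\langle x^*,y^*\rangle=(2\langle x,y\rangle)'$.

Given $x,y\in X$, consider the unit vectors
$$v=y-2\langle x,y\rangle x,\qquad v^*=y^*-2\langle x^*,y^*\rangle x^* .$$
For each $w\in X$, the number $2\langle v,w\rangle$ lies in $\mathbb Z[\varphi]$ and has conjugate $2\langle v^*,w^*\rangle$. It therefore lies in $\Omega$.

Let $\ell$ be the polynomial of degree 8 that equals 1 at $2$ and vanishes on the rest of $\Omega$. By the design property,
$$\sum_{w\in X}\ell(2\langle v,w\rangle)=\sum_{w\in X}\ell(2\langle y,w\rangle)=1,$$
so $v\in X$.

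Thus $X$ is closed under the reflections in its own elements. It is a root system of rank 4 with 120 unit roots, no two at an angle below $\pi/5$. By the classification of finite reflection groups [H, Chapter 2], the only such system is $H_4$, the vertex set of the 600-cell. This completes part 2. ∎

## 5. Uniqueness of the listed configurations

For part 3, we know that $X$ has the same inner products, multiplicities and design strength as $C$. In particular, $X=-X$ if $C=-C$. The 600-cell was treated above.

**Regular polytopes.** For polygons, simplices and cross polytopes, these data visibly determine $X$. For the icosahedron, a point $x\in X$ has five neighbours at inner product $1/\sqrt5$. On the circle containing them they are at least $2\pi/5$ apart, so they form a regular pentagon. The other six points are the antipodes of these five and of $x$.

For the remaining eleven codes we quote the same classification results as [CK, Appendix A]. None of them concerns energy.

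**The codes $(8,240,\frac12)$, $(7,56,\frac13)$, $(24,196560,\frac12)$, $(23,4600,\frac13)$ and $(22,891,\frac14)$.** Each is the unique code with its parameters, up to isometry [BS, CK2].

**The codes $(5,16,\frac15)$, $(6,27,\frac14)$, $(22,100,\frac1{11})$, $(21,162,\frac17)$ and $(22,275,\frac16)$.** Here $X$ is a 3-design with two inner products. By [DGS, Theorem 7.4], the pairs with the smaller inner product form a strongly regular graph whose parameters are determined by $n$, $|X|$ and $T$. The parameters are, respectively,
$$(16,5,0,2),\quad(27,10,1,5),\quad(100,22,0,6),\quad(162,56,10,24),\quad(275,112,30,56).$$
Each of these graphs is unique [GR, Chapter 10; CGS], and the graph determines the Gram matrix of $X$.

**The code $(23,552,\frac15)$.** Here $X$ consists of the unit vectors on 276 equiangular lines in $\mathbb R^{23}$. These lines define a regular two-graph on 276 points, which determines them up to isometry [GR, Chapter 11]. That two-graph is unique [GS].

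This completes the proof of the theorem. ∎

**Remark.** The proof of part 1 uses only $a^{(j)}\ge0$ for $1\le j\le d$. Here $d=2m$ for a sharp configuration, as in [CK], and $d=15$ for the 600-cell. The order recorded in [B2, Remark 5.2] for the earlier 600-cell proofs is 16.
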